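\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\P{\mathbb P}
\def\A{\mathbb A}\def\G{\mathbb G_m}\def\BB{\mathbb B}\def\TT{\mathbb T}
\def\O{\mathcal O}\def\T{\mathcal T}\def\cA{\mathcal A}
\def\oM{\overline{\mathcal M}}
\def\fM{\mathfrak M}\def\fN{\mathfrak N}\def\fC{\mathfrak C}\def\fE{\mathfrak E}
\def\la{\lambda}\def\Si{\Sigma}\def\ep{\epsilon}
\def\wt{\widetilde}\def\ov{\overline}
\def\vir{\mathrm{vir}}\def\ev{\mathrm{ev}}\def\cc{\mathbf c}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}\DeclareMathOperator{\sgn}{sgn}
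\DeclareMathOperator{\ori}{or}

\title[Splitting formulas in all odd dimensions]{Splitting formulas for real Gromov--Witten invariants\\ in all odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Georgieva and Ionel proved a splitting formula for the real Gromov--Witten invariants of a curve that acquires a conjugate pair of nodes. We prove a splitting formula, in all genera and at the level of virtual classes, for real projective targets of any odd dimension. It applies to degenerations with a smooth double locus whose two branches are exchanged by the real structure. The double locus may have real points. These contribute new terms, in which only odd contact orders survive. When the target breaks into conjugate halves, as every odd-dimensional projective space does, the formula expresses its real descendant invariants through the complex relative invariants of one half.
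\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Degenerating the target is among the most effective ways to compute Gromov--Witten invariants \cite{LR,Li,IP}. Real Gromov--Witten invariants were defined in all genera, for targets of odd complex dimension, by Georgieva and Zinger \cite{GZ1}. Georgieva and Ionel \cite[Theorems~0.1 and 0.2]{GI2} proved a splitting formula for a target curve that acquires a conjugate pair of nodes, and used it to solve the local real theory of curves \cite{GI1}. This article extends their formula in two directions: the target may have any odd dimension, and its singular locus may have real points.

Let $X$ be a smooth real projective variety of odd dimension $n$, with conjugation $c$. Let $V=V^+\sqcup V^-$ be a smooth divisor, possibly empty, with $c(V^+)=V^-$. Denote by
$$\oM^\R_{\beta,k,\mu}(X,V)$$
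the space of real relative stable maps of class $\beta$ with contact orders $\mu$ along $V^+$. The domains $C$ may be disconnected, have $\chi(\O_C)=k$, and carry a fixed number of additional conjugate pairs of marked points. A twisted orientation on $TX(-\log V)$ determines a virtual fundamental class (VFC) on this space, constructed algebraically in \S\ref{S.vfc} and \S\ref{S.or}.

Let $L$ be an algebraic vector bundle on the complex variety $X$, possibly zero. Let $\alpha$ be a polynomial in evaluation classes and in the descendant classes of the additional marked points. Writing $\cc$ for the total Chern class, set
\begin{equation}\label{RGW}
RGW_{\beta,k}(X,L;\alpha)_\mu=\frac1{|\Aut\mu|}\int_{[\oM^\R_{\beta,k,\mu}(X,V)]^\vir}\alpha\cdot\cc(-\Ind\bar\partial_L).
\end{equation}

Throughout, $W\to B$ is a real projective degeneration with smooth total space, together with a divisor $V$ as above and a twisted orientation; see \S\ref{S.targets}. Its central fiber $W_0$ has two branches crossing along a smooth locus $D$ disjoint from $V$. We denote the normalization of $W_0$ by $Y$ and assume:
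\begin{itemize}
\item[($*$)] the preimage of $D$ in $Y$ is a union $D^+\sqcup D^-$ of two copies of $D$, and $c(D^+)=D^-$.
\end{itemize}
For curves, ($*$) allows any number of conjugate pairs of nodes and of isolated real nodes. Maps to $Y$ are taken relative to $\wt V=V_0\sqcup D^+\sqcup D^-$. If their contact orders along $D^+$ form a partition $\la$ of length $\ell=\ell(\la)$, they have an evaluation map $\ev$ to $D^\ell$, and we include a factor $1/|\Aut\la|$ in \eqref{RGW}.

Call an involution $\pi$ of $\{1,\dots,\ell\}$ \textsf{admissible} for $\la$ if $\la_{\pi(j)}=\la_j$ for all $j$, and $\la_j$ is odd whenever $\pi(j)=j$. Define
\begin{equation}\label{weight}
w(\la,\pi)=\prod_{j<\pi(j)}(-1)^{\frac{n+1}2}\la_j,\qquad
\Delta_\pi=\{x\in D^\ell:\ x_{\pi(j)}=c(x_j)\text{ for all }j\}.
\end{equation}
The submanifold $\Delta_\pi$ is a product of copies of the real locus $D^\R$ and of the graph of $c$. Let $\kappa_\pi$ be its Thom class for the co-orientation in \S\ref{S.targets}.

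\begin{theorem}[RGW Splitting Theorem]\label{T.rgw}
Let $W_s$ be a smooth real fiber of such a degeneration. For all $\beta,k,\mu$, and all $L$ and $\alpha$ defined on the family,
$$
RGW_{\beta,k}(W_s,L;\alpha)_\mu=\sum_{\la,\pi}w(\la,\pi)\,
RGW_{\beta,k+\ell(\la)}\Big(Y,L;\ \alpha\cdot\ev^*\kappa_\pi\cdot\prod_j\ev_j^*\cc(L)\Big)_{\mu,\la}.
$$
The sum is over all partitions $\la$ and admissible involutions $\pi$.
\end{theorem}

Here $\beta\in H_2(W;\mathbb Z)$, and on $W_s$ and $Y$ we take all classes with image $\beta$. Theorem~\ref{T.rgw} follows from an identity between virtual classes. Let $\Phi_\pi$ be the map, defined on $\ev^{-1}(\Delta_\pi)$, that attaches the $j$-th contact point on $D^+$ to the conjugate of the $\pi(j)$-th one.

\begin{theorem}[VFC Splitting Theorem]\label{T.vfc}
In the rational homology of the union of the real moduli spaces over the segment from $0$ to $s$,
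\begin{equation}\label{split}
[\oM^\R_{\beta,k,\mu}(W_s,V_s)]^\vir=\sum_{\la,\pi}\frac{w(\la,\pi)}{|\Aut\la|}\,
\Phi_{\pi*}\Big(\ev^*\kappa_\pi\cap[\oM^\R_{\beta,k+\ell(\la),\mu,\la}(Y,\wt V)]^\vir\Big).
\end{equation}
\end{theorem}

For $n=1$ and one conjugate pair of nodes these are the formulas of \cite{GI2}; see Corollary~\ref{C.curves}. If $Y$ consists of two conjugate halves, the right side involves only complex relative invariants (Corollary~\ref{C.double}). This applies to both real structures on $\P^{2m-1}$ (\S\ref{S.proj}).

Beyond curves, real degenerations have been used for Welschinger invariants of surfaces, for instance by Brugall\'e and Puignau \cite{BrP}, and in genus zero by Farajzadeh Tehrani \cite{Teh}. We know of no earlier all-genus formula in odd dimension $n>1$. The cancellation of even contact orders is familiar from real tropical geometry \cite{Mik}. For $n=1$, the weights of an isolated real node add up to the coefficients of the crosscap element of \cite{GI1}, which also governs Guidoni's signed real Hurwitz numbers \cite{Gu}.

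Two limits of the results should be noted. First, we do not treat branches that are individually real, such as a node where the real locus of a curve crosses itself. Second, our virtual classes are algebraic. They are the fundamental classes when the moduli spaces are unobstructed, and they reproduce all the local invariants of \cite{GI1,GI2} (Proposition~\ref{P.compare}). We do not prove a general comparison with classes defined by symplectic perturbations. Our orientations differ from those of \cite{GI1,GI2} by a universal sign, described in Remark~\ref{R.signs}.

The proof has three steps. Following Abramovich, Marcus and Wise \cite{AMW}, we map the moduli spaces to stacks of maps into a universal target, and define the VFC by a real version of virtual pullback. The cobordism argument then takes place in a finite-dimensional local model and needs no gluing analysis. Finally, we compare orientations at conjugate pairs of nodes and at isolated real nodes of the domain.

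\medskip
\noindent{\bf Outline of paper.} Sections~\ref{S.back} and~\ref{S.fam} introduce the notation and the moduli spaces, and Section~\ref{S.vfc} constructs virtual classes with twisted coefficients. Sections~\ref{S.nodal} and~\ref{S.cob} treat the nodal target and the cobordism. Orientations are compared in Section~\ref{S.or}. The two theorems and their consequences are proved in Sections~\ref{S.pf1} and~\ref{S.pf2}.

\section{Background and notation}\label{S.back}

\subsection{Twisted orientations}
We write $\ori(F)$ for the orientation sheaf of a virtual real vector bundle $F$. Exact sequences are treated as direct sums and summands are reordered by the Koszul rule. In particular, summands of even rank can be moved freely. A perfect complex on a stack over $\R$ defines a virtual real bundle on the real points, denoted by the same symbol.

A symmetric curve is a nodal complex curve $C$, possibly disconnected, with an antiholomorphic involution $\sigma$. For a Real bundle $F$ on $C$, the real index of its Cauchy--Riemann operator is denoted $\Ind F$. For a complex bundle $G$, the complex index is denoted $\Ind_\C G$. Projection to the first summand identifies $\Ind(G\oplus\sigma^*\ov G)$ with $\Ind_\C G$.

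A \textsf{twisted orientation} \cite[Definition~7.1]{GI2} on a Real bundle $\T$ of rank $n$ consists of
\begin{itemize}
\item a complex line bundle $\Theta$;
\item a homotopy class of Real isomorphisms $\det\T\cong\det(\Theta\oplus c^*\ov\Theta)$, which orients the real part $\T^\R$;
\item a spin structure on $\T^\R\oplus\Theta^\vee$ over the real locus.
\end{itemize}
By \cite[\S7]{GI2} (see also \cite[\S1]{GZ4}), it determines for every real map $f$ from a symmetric curve a homotopy class of Real trivializations
\begin{equation}\label{triv}
f^*(\T\oplus\Theta^\vee\oplus c^*\ov\Theta{}^\vee)\cong C\times\C^{n+2}.
\end{equation}
These preserve orientations over real points, are compatible with normalizing nodes, and induce isomorphisms of determinant lines that are continuous in $f$.

\subsection{Homology of real loci}\label{S.hom}
Let $\mathfrak X$ be an algebraic stack locally of finite type over $\R$. Every real point lifts to a smooth affine chart $U\to\mathfrak X$ \cite[Theorem~6.3]{LMB}. On real points, a smooth morphism of charts is locally a projection $U'\times\R^d\to U'$. Thus sheaves of $\Q$-vector spaces on $\mathfrak X(\R)$ are defined by descent from the spaces $U(\R)$. The dualizing complexes of these spaces, shifted and twisted by $-T_{U/\mathfrak X}$, descend to a dualizing complex, whose cohomology is Borel--Moore homology.

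For $Z\subset\mathfrak X(\R)$ locally closed and a virtual bundle $F$ on $Z$, put
$$H(Z;F)=H^{BM}_{\operatorname{rank}F}(Z;\Q\otimes\ori(F)).$$
The following operations are defined on charts and commute with smooth base change, so they descend together with their usual compatibilities: pushforward by proper representable maps, pullback $g^*:H(Z;F)\to H(g^{-1}Z;F+T_g)$ by smooth maps, cap products, and the long exact sequence of a closed subset. Pullback to a vector bundle stack is an isomorphism. A smooth stack has a fundamental class in $H(\mathfrak X(\R);T\mathfrak X)$.

The homology of $\mathfrak X(\R)$ vanishes in degrees above $\dim\mathfrak X$, and classes of degree $\dim\mathfrak X$ form a sheaf. Hence a class of top degree is determined by its restriction to the complement of a closed substack of codimension one, and it extends uniquely across a closed substack of codimension two. For a proper Deligne--Mumford stack and oriented $F$, we recover the rational homology of the underlying compact space, with the usual orbifold weights.

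\section{Family moduli spaces}\label{S.fam}

\subsection{Families of targets}\label{S.targets}
Let $B$ be a smooth real curve with a coordinate $t$ vanishing only at a real point $0$. Let $W\to B$ be a flat projective morphism over $\R$, of odd relative dimension $n$. We assume that $W$ is smooth and that the morphism is smooth outside $D\subset W_0$. Near $D$ it has the local form $t=zw$, and ($*$) holds. The divisor $V=V^+\sqcup V^-$ is smooth over $B$ and disjoint from $D$. After an \'etale base change, its components have connected fibers.

Let $\T$ be the relative logarithmic tangent bundle. It restricts to $TW_t(-\log V_t)$ for $t\ne0$ and pulls back to $TY(-\log\wt V)$. Fix a segment $I\subset B(\R)$ with endpoints $0$ and $s$, where $s\neq0$ has either sign. Fix also a twisted orientation of $\T$ over $W_I=\bigcup_{t\in I}W_t(\C)$.

We always take $z$ to be the coordinate on the $+$ branch. The kernel of $\T|_D\to TD$ is spanned by
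$$\xi=z\partial_z-w\partial_w.$$
The real structure sends $\xi$ to $-\xi$, so $i\xi$ is real. Near a point of $D^\R$ we can rescale the coordinates so that
$$w\circ c=\bar z,\qquad t=\ep\,zw,\qquad\ep=\pm1.$$
The sign $\ep$ is a locally constant function on $D^\R$. Nearby fibers have real points near this point exactly when $\ep t>0$. We orient $D^\R$ by requiring that
\begin{equation}\label{orD}
\T^\R=\R\cdot\big(\sgn(\ep s)\,i\xi\big)\oplus TD^\R
\end{equation}
as oriented bundles, and we orient its normal bundle $iTD^\R$ through multiplication by $i$. Since $n-1$ is even, $-i$ gives the same orientation. When $n=1$, this attaches a sign to each real node.

The graph of $c$ is co-oriented by the local defining map $(x,x')\mapsto x-c(x')$ and the complex orientation of $D$. This is symmetric in the two factors because $c$ preserves the orientation of $D$. Taking products defines
$$\kappa_\pi\in H^{(n-1)\ell}(D^\ell,D^\ell\setminus\Delta_\pi).$$

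\subsection{Relative real moduli spaces}
We use Li's relative stable maps \cite{Li}. Their targets are expansions, obtained by inserting chains of $\P^1$-bundles, called bubbles, along $D$ and $V$. The construction is local along each connected component of $D\sqcup V$, and we expand the components independently, as in \cite[\S2]{GI2}. The nodes of the domain lying over double divisors of the target are called contact nodes. All contact points with $V$ are marked, and the maps are nonconstant on each connected component.

Let $M\to B$ be the resulting proper Deligne--Mumford stack, for our fixed discrete data. The marked points come in pairs labeled $\pm$, and the $+$ contact points lie over $V^+$. Conjugating the map and exchanging the labels defines $M$ over $\R$. For real $t\neq0$, the real points of the fiber $M_t$ form $\oM^\R_{\beta,k,\mu}(W_t,V_t)$. Similarly, $\oM^\R_{\beta,k+\ell(\la),\mu,\la}(Y,\wt V)$ is the real locus of a stack $\wt M_\la$.

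\subsection{Maps to the universal target}
Take one copy of $[\{zw=t\}/\G]$, with weights $(1,-1)$, for each component of $D$, and one copy of $B\times[\A^1/\G]$ for each component of $V$. The loci where a coordinate is nonzero are open substacks isomorphic to $B$. Identifying all of them with a single copy of $B$ gives a stack $\cA\to B$, which inherits a real structure. The local equations of the branches and of $V$ define a smooth morphism $W\to\cA$ with relative tangent bundle $\T$.

The expansions of $W$ are pulled back from expansions of $\cA$, and both are parametrized by the same stack $\mathfrak T$. Let $\fM$ be the stack of predeformable maps to expansions of $\cA$, with the given $k$, markings and contact orders, and with no stability condition. The morphism
$$\rho:M\to\fM$$
is representable. Its fibers parametrize lifts of a map along the smooth morphism $W\to\cA$, so it has a relative perfect obstruction theory with tangent complex $\Ind f^*\T$. Over $\C$, this is the description of Li's theory in \cite{AMW}. Using the normalization of $\cA_0$, we obtain in the same way $\wt\rho:\wt M_\la\to\wt\fM_\la$.

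Let $\fC$ and $\wt\fC$ be the smooth stacks of marked prestable domains for $\fM$ and $\wt\fM_\la$. The next lemma gives the standard local model \cite{Li,IP} in the form we need.

\begin{lemma}\label{L.local}
Fix a point of $\fM$. For each contact node $y$, let $\la_y$ be its contact order, $\tau_y$ its smoothing parameter, and $s_y$ the smoothing parameter of the double divisor containing its image. Locally, $\fM$ is obtained from $\fC\times\mathfrak T$ by adjoining invertible variables $u_y$ subject to
\begin{equation}\label{model}
u_y\tau_y^{\la_y}=s_y.
\end{equation}
In each fiber $\fM_t$, the locus where the target has $e$ bubbles has dimension $\dim\fC-e$. The same statements hold for $\wt\fM_\la$ and $\wt\fC$.
\end{lemma}

\begin{proof}
Fix deformations of the domain and target over an Artinian ring $R$. Away from the contact points and contact nodes, the map lands in open substacks isomorphic to the base, so it carries no data. Near a contact point it is determined by the contact divisor.

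Near a contact node, write the completed local ring as $R[[\zeta_1,\zeta_2]]/(\zeta_1\zeta_2-\tau_y)$. Predeformability means that $z=a_1\zeta_1^{\la_y}$ and $w=a_2\zeta_2^{\la_y}$, for units $a_i$ whose product $u$ lies in $R$. This gives \eqref{model}, and the $\G$-action brings the map to the form $(\zeta_1^{\la_y},u\zeta_2^{\la_y})$.

Suppose that a unit $g$ carries this map to the one with parameter $u'$. Then $g-1$ annihilates $\zeta_1^{\la_y}$, so it is a series in positive powers of $\zeta_2$. Likewise $g-u/u'$ is a series in positive powers of $\zeta_1$. Hence $g=1$ and $u=u'$, which proves the first claim.

For a fixed expansion, each contact node removes the parameter $\tau_y$ and adds $u_y$. The expansion has automorphism group $\G^e$. This gives the dimension.
\end{proof}

\section{VFCs for real relative moduli spaces}\label{S.vfc}

\subsection{Virtual pullback}
We adapt Manolache's virtual pullback \cite{Man} to real points. Related constructions with twisted coefficients appear in \cite{Kh,Lev}.

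Let $\rho:M\to\fM$ be any representable morphism over $\R$ with a relative perfect obstruction theory, and let $E$ be its tangent complex. The deformation space $\Def(\rho)\to\fM\times\A^1$ is flat over $\A^1$ and equals $\fM\times\G$ away from $0$. Its fiber over $0$ is the intrinsic normal cone, a closed substack of the vector bundle stack $\fE=h^1/h^0(E)$ \cite{BF,Man}. If $M$ is locally embedded in a scheme $A$ smooth over $\fM$, the usual deformation to the normal cone $\Def(M\subset A)$ is a smooth chart for $\Def(\rho)$.

For $Z\subset\fM(\R)$ closed and $a\in H(Z;F)$, take the boundary at $0$ of the class $(0,\infty)\times a$ in $\Def(\rho)(\R)$. We choose its sign so that a product family would return $a$. Pushing it into $\fE$ and inverting the pullback to $\fE$ defines
$$\rho^!:H(Z;F)\to H(\rho^{-1}Z;F+E).$$

\begin{lemma}\label{L.pull}
Virtual pullback has the following properties.
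\begin{enumerate}
\item If $\varphi:\fM'\to\fM$ is proper and representable, and $\rho',\Phi$ are the base changes of $\rho,\varphi$, then $\rho^!\varphi_*=\Phi_*\rho'^!$.
\item If $\kappa$ is a cohomology class of even degree with support in a closed subset, then $\rho^!(\kappa\cap a)=\rho^*\kappa\cap\rho^!a$ on the preimage of that subset.
\item If $\rho=g\circ h$, with $g:\fN\to\fM$ smooth and representable, and the obstruction theories are compatible, then $\rho^!=h^!g^*$.
\item If $M$ and $\fM$ are smooth and $E$ is the relative tangent complex, then $\rho^![\fM]=[M]$.
\item Virtual pullback commutes with exterior products.
\item If $\rho$ is the Weil restriction of a complex morphism $\rho^+$, then $\rho^!$ takes the class of a complex cycle to the class of its virtual pullback by $\rho^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\Def(\rho')\to\Def(\rho)\times_\fM\fM'$ is a closed embedding. Hence $\Def(\rho')\to\Def(\rho)$ is proper. Proper pushforward commutes with boundary maps and smooth pullback.

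(2) Each step in the definition commutes with capping by the pullback of $\kappa$.

(3) Embed $M$ locally in a scheme $A$ smooth over $\fN$. Then $\Def(M\subset A)$ is a smooth chart for both $\Def(h)$ and $\Def(\rho)$, so $\Def(h)\to\Def(\rho)$ is smooth. Away from $0$ this map is $g\times\mathrm{id}$. Over $0$ it is the restriction of the $T_g$-torsor between the two vector bundle stacks. Its relative tangent bundle is $T_g$ rescaled by the deformation parameter, which is positive on our ray. The claim follows because smooth pullback commutes with the boundary map.

(4) In this case the cone is $\fE$ and $\Def(\rho)$ is smooth over $\A^1$.

(5) The space $\Def(\rho_1\times\rho_2)$ is closed in the part of $\Def(\rho_1)\times\Def(\rho_2)$ over the diagonal of $\A^2$, and equals it away from $0$. Apply $\partial^2=0$ to the class $\{0<t_1<t_2\}\times a_1\times a_2$. It shows that the limit along the diagonal equals the iterated limit, which is the product of the two limits.

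(6) Here $\Def(\rho)(\R)$ is the part of $\Def(\rho^+)(\C)$ over $\R\subset\C$. The limit of a complex cycle along a ray is the class of its algebraic specialization \cite[\S19.2]{Ful}.
\end{proof}

\subsection{The twisted VFC}\label{S.twVFC}
Let $\fM^\circ\subset\fM$ be the open substack where the target is not expanded. By Lemma~\ref{L.local}, it is \'etale over $\fC\times B$ away from $t=0$. For real $t\ne0$, the bubbles of a real point occur in conjugate pairs, because $c$ exchanges $V^+$ and $V^-$. Thus the real points outside $\fM_t^\circ$ lie in a closed substack of codimension two. By \S\ref{S.hom}, the fundamental class of $\fM_t^\circ(\R)$ extends uniquely to
$$[\fM_t]\in H(\fM_t(\R);T\fC).$$
Condition ($*$) gives $[\wt\fM_\la]\in H(\wt\fM_\la(\R);T\wt\fC)$ in the same way. We obtain classes
\begin{equation}\label{twVFC}
\rho^![\fM_t]\in H(M_t(\R);\TT),\qquad \wt\rho^{\,!}[\wt\fM_\la]\in H(\wt M_\la(\R);\wt\TT),
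\end{equation}
where
$$\TT=\Ind f^*\T\oplus T\fC,\qquad\wt\TT=\Ind\wt f^*\T\oplus T\wt\fC.$$
In \S\ref{S.or} we orient $\TT$ and $\wt\TT$. The classes \eqref{twVFC} then become the VFCs of the introduction.

\section{Moduli spaces for nodal targets}\label{S.nodal}

\subsection{The attaching map}
Let $\fM_\la$ parametrize a point of $\fM_0$ together with a choice of one double divisor in the chain over each component of $D$, and an ordering $y_1,\dots,y_\ell$ of the nodes over these divisors. We require that the nodes $y_j$ remain unsmoothed and that $y_j$ has contact order $\la_j$. The forgetful map $\fM_\la\to\fM_0$ is finite and representable.

An involution $\pi$ preserving $\la$ determines a real form
$$\varphi_\pi:\fM_{\la,\pi}\to\fM_0,$$
whose real points satisfy $\sigma(y_j)=y_{\pi(j)}$. Normalize the nodes $y_j$, and take the branch of $y_j$ on the $+$ side as the $+$ point of the $j$-th new pair. This defines
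$$p:\fM_{\la,\pi}\to\wt\fM_\la.$$
Each chosen divisor of the universal target is a copy of $B\G$, so regluing at $y_j$ amounts to choosing an isomorphism between two points of $B\G$. Hence, over $\C$, the map $p$ is a $\G^\ell$-torsor over an open and closed substack. On the unexpanded locus its fiber coordinates are the $u_j$ of Lemma~\ref{L.local}.

The base change $\rho_\pi:M_{\la,\pi}\to\fM_{\la,\pi}$ of $\rho$ parametrizes relative maps to $Y$ that agree at the points to be glued. Therefore
$$M_{\la,\pi}(\R)=\ev^{-1}(\Delta_\pi)\subset\wt M_\la(\R),$$
and the base change of $\varphi_\pi$ is $\Phi_\pi$.

\subsection{The virtual class of the glued maps}
Normalizing the nodes gives decompositions
\begin{equation}\label{norm}
\Ind\wt f^*\T=\Ind f^*\T\oplus Q,\qquad T\fC=T\wt\fC\oplus N.
\end{equation}
Here $N$ consists of the smoothing parameters. The bundle $Q$ records the jumps of a section, that is, its value on the $+$ branch minus its value on the $-$ branch. Both have one summand for each orbit of $\pi$. Write $x_j=f(y_j)\in D$.
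\begin{itemize}
\item If $j<\pi(j)$, then $Q_j=\T_{x_j}$ and $N_j$ is the complex $\tau_j$-line. Both have their complex orientations.
\item If $j=\pi(j)$, then $y_j$ is an isolated real node. We orient $Q_j=i\T^\R_{x_j}$ so that multiplication by $i$ carries it to the oriented space $\T^\R_{x_j}$. With $\zeta_2\circ\sigma=\bar\zeta_1$, the parameter $\tau_j=\zeta_1\zeta_2$ is real, and $\partial_{\tau_j}$ orients $N_j$.
\end{itemize}
Let $N_\Delta$ be the pullback of the normal bundle of $\Delta_\pi$.

\begin{prop}\label{P.glue}
There is an exact sequence
\begin{equation}\label{TpQ}
0\to T_p\to Q\to N_\Delta\to0,\qquad u_j\partial_{u_j}\mapsto\xi,
\end{equation}
whose second map is induced by $\T|_D\to TD$. With the twists identified by \eqref{norm} and \eqref{TpQ},
$$\rho_\pi^!\,p^*[\wt\fM_\la]=\ev^*\kappa_\pi\cap\wt\rho^{\,!}[\wt\fM_\la].$$
\end{prop}

\begin{proof}
Let $\fN$ parametrize a point of $\wt\fM_\la$ together with lifts to $D^\pm$ of the images of its $2\ell$ new contact points. The projection $g:\fN\to\wt\fM_\la$ is smooth, and $T_g$ is the sum of the fibers of $\T$ at these points. We have $\wt\rho=g\circ h$, where the obstruction theory of $h$ is given by the sections of $\wt f^*\T$ that vanish at these points.

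Let $\fN_\pi\subset\fN$ be the closed substack where the lifts agree at the points to be glued. Equal lifts determine a gluing in the universal target. Thus $\fN_\pi$ parametrizes a point of $\fM_{\la,\pi}$ together with lifts to $D$ of the images of the nodes. The projection $g_\pi:\fN_\pi\to\fM_{\la,\pi}$ is smooth, and $T_{g_\pi}\subset T_g$ is the diagonal sum of the $\T_{x_j}$.

If $h_\pi$ is the base change of $h$ to $\fN_\pi$, then $\rho_\pi=g_\pi\circ h_\pi$. The obstruction theories are compatible, because sections of $f^*\T$ vanishing at the nodes are the same as sections of $\wt f^*\T$ vanishing at their preimages.

The fibers of $g$ are torus bundles over components of $(D^+\times D^-)^\ell$. So $\ev$ is transverse to $\Delta_\pi$ on each fiber, and $\ev^*\kappa_\pi\cap g^*[\wt\fM_\la]=g_\pi^*p^*[\wt\fM_\la]$. By parts (1)--(3) of Lemma~\ref{L.pull},
$$\ev^*\kappa_\pi\cap h^!g^*[\wt\fM_\la]=h_\pi^!\,g_\pi^*\,p^*[\wt\fM_\la]=\rho_\pi^!\,p^*[\wt\fM_\la].$$

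The twists in this computation are identified through the filtration $T_{g_\pi}\subset T_{pg_\pi}\subset T_g$. Since $Q=T_g/T_{g_\pi}$, the filtration gives the sequence \eqref{TpQ}. A variation with values $b_1\xi$ and $b_2\xi$ on the two branches changes $\log a_1$ by $b_1$ and $\log a_2$ by $-b_2$, in the notation of Lemma~\ref{L.local}. It therefore changes $\log u_j$ by $b_1-b_2$, so $u_j\partial_{u_j}$ maps to $\xi$.
\end{proof}

\section{The cobordism}\label{S.cob}

At a real contact node we can write $z=a\zeta_1^{\la_j}$ and $w=\bar a\zeta_2^{\la_j}$ to leading order, with $t=\ep zw$. Thus $u_j=\ep|a|^2$ has sign $\ep$. This sign depends only on the image of the node in $\cA(\R)$, so it is a locally constant function on all of $\fM_{\la,\pi}(\R)$.

Define $\vartheta:\ori(N)\to\ori(T_p)$ one orbit at a time. For $j<\pi(j)$ it matches the complex orientations. For $j=\pi(j)$ it is given by
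\begin{equation}\label{theta}
\vartheta(\partial_{\tau_j})=-\sgn(\ep s)\,u_j\partial_{u_j},
\end{equation}
which is a positive multiple of $-\sgn(s)\partial_{u_j}$. Using $\vartheta$ and \eqref{norm}, we regard $p^*[\wt\fM_\la]$ as a class
$$[\fM_{\la,\pi}]\in H(\fM_{\la,\pi}(\R);T\fC).$$
We replace $\fM$ by an open substack of finite type containing the image of $M$, so that only finitely many $\la$ occur. By Lemma~\ref{L.pull}(3), this does not affect virtual pullbacks.

\begin{prop}\label{P.cob}
Let $\fM_I$ be the part of $\fM(\R)$ over $I$. In $H(\fM_I;T\fC)$,
$$[\fM_s]=\sum_{\la}\ \sum_{\pi\text{ admissible}}\frac{\prod_{j<\pi(j)}\la_j}{|\Aut\la|}\ \varphi_{\pi*}[\fM_{\la,\pi}].$$
\end{prop}

\begin{proof}
As in \S\ref{S.twVFC}, the part of $\fM_I$ over the interior of $I$ carries a fundamental class. Its boundary is $\pm([\fM_s]-Z)$ for a class $Z\in H(\fM_0(\R);T\fC)$. By exactness, $[\fM_s]=Z$ in $H(\fM_I;T\fC)$.

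By Lemma~\ref{L.local}, the class $Z$ has top degree and the complement of $\fM_0^\circ$ in $\fM_0$ has codimension one. So it suffices to compute $Z$ near a real point of $\fM_0^\circ$. There $\fM$ has a chart
$$\{(v,\tau,u,t):\ u_j\tau_j^{\la_j}=t\ \text{ for }j=1,\dots,\ell\},$$
where $(v,\tau)$ are coordinates on a chart of $\fC$. We choose them compatibly with the real structure. The real points then have one real pair $(\tau_j,u_j)$ for each real contact node, and one complex pair for each conjugate pair of contact nodes.

Restrict $(v,u)$ to a small open set, and $t$ to a short segment from $0$ to some $t_1\in I\setminus0$. The projection to $(v,u)$ is proper and restricts to the identity on the central fiber. Hence $Z$ is locally the pushforward of $[\fM_{t_1}]$. Its multiplicity is the degree of the map
$$(v,\tau)\mapsto(v,u),\qquad u_j=t_1\tau_j^{-\la_j},$$
computed using $\vartheta$. This degree is a product of the following factors.
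\begin{itemize}
\item A conjugate pair gives a holomorphic covering of $\C^*$ of degree $\la_j$.
\item A real node with $\la_j$ odd gives a diffeomorphism of $\R^*$ whose derivative has sign $-\sgn(s)$. By \eqref{theta}, it contributes $1$.
\item A real node with $\la_j$ even gives either no preimage, or two preimages $\pm\tau_j$ with opposite derivatives. It contributes $0$.
\end{itemize}

Finally, a real point of $\fM_0^\circ$ with contact orders $\la$ has $|\Aut\la|$ orderings of its contact nodes, and each ordering determines an involution $\pi$. These involutions are admissible exactly when all real contact nodes have odd order. Over that locus, the maps $\varphi_\pi$ together form a covering of degree $|\Aut\la|$. The identification $\vartheta$ does not depend on the ordering, and the formula follows.
\end{proof}

\section{Orientations}\label{S.or}

\subsection{Orienting the moduli of domains}
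For a symmetric curve $C$ with conjugate pairs of marked points, put
$$\BB_C=\Ind\O_C\oplus T_C\fC.$$
This virtual space has even rank. Let $\wt C$ be the normalization of $C$ at a node $y$ and its conjugate. There are two cases.
\begin{itemize}
\item[(C)] The node $y$ is not real. We take both branches of $y$ as $+$ points.
\item[(E)] The node $y$ is an isolated real node. We take one branch as the $+$ point.
\end{itemize}
As in \eqref{norm}, there is an isomorphism
\begin{equation}\label{Biso}
\BB_C\oplus Q_\O\cong\BB_{\wt C}\oplus N.
\end{equation}
The space of jumps $Q_\O$ is $\C$ in case (C), and $i\R$, oriented by $-i$, in case (E).

We use the following result of Georgieva and Zinger, from \cite[(3.1)]{GZ1} and \cite[Proposition~4.18]{GZ2}, in the form applied in \cite[\S7.2--7.3]{GI2}. The bundle $\BB$ has an orientation over the moduli spaces of stable, possibly disconnected, symmetric curves. Adding a pair of marked points adds the complex orientation of the tangent line at the $+$ point. In case (C), the isomorphism \eqref{Biso} reverses orientation. By the rule for marked points, this orientation descends to all prestable symmetric curves.

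Isolated real nodes are studied in \cite{GZ4}. We give a direct argument adapted to our conventions.

\begin{lemma}\label{L.B}
After multiplication by a sign depending only on $k=\chi(\O_C)$, this orientation has the following properties.
\begin{enumerate}
\item Exchanging the two points of a marked pair reverses it.
\item If $C=C^+\sqcup\sigma(C^+)$ and all $+$ points lie on $C^+$, it is the complex orientation coming from $C^+$.
\item The isomorphism \eqref{Biso} preserves orientation in both cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) follows from the rule for marked points. Multiplying by $(-1)^{k(k-1)/2}$ gives (3) in case (C), since $k$ changes by $2$.

The sign in (2) is now unchanged by deforming $C^+$ and by gluing two of its points. Any two nonempty complex curves are related by these moves, so the sign is constant. An overall change of sign, if needed, gives (2). It remains to treat case (E).

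\smallskip
\textsc{Step 1.} The sign of \eqref{Biso} in case (E) is a locally constant function of the marked curve $\wt C$. It is unchanged by a gluing of type (C) performed elsewhere, because that gluing involves summands of even rank. Such gluings make $\wt C$ connected, of any sufficiently large genus of a fixed parity.

Connected symmetric curves of a fixed genus with one marked pair form a connected space. Indeed, each oval can be contracted to an isolated node and then smoothed away, and the curves without real points form a connected family. So the sign depends only on the parity of $k$. Call its two values $e_0$ and $e_1$. If $e_0e_1=1$, multiplying the orientation by $e_0^k$ completes the proof.

\smallskip
\textsc{Step 2.} Let $\wt C=\P^1_z\sqcup\P^1_w$, and form $C$ by gluing $0$ to $0$ and $\infty$ to $\infty$. Its versal deformation is given by $zw=\tau_1$ and $z^{-1}w^{-1}=\tau_2$. We work in the complex determinant lines. Let $n_j=\partial_{\tau_j}$, and let $q_j$ be the unit jump at the $j$-th node, measured as the value on $\P^1_z$ minus the value on $\P^1_w$.

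The two-pointed sphere $\P^1_z$ contributes the virtual space $\langle1\rangle-\langle z\partial_z\rangle$ of rank zero. Let $b_z$ be the resulting generator of its determinant, define $b_w$ in the same way, and put $\wt b=b_z\otimes b_w$. Define $b\in\det\BB_C$ by
$$b\wedge q_1\wedge q_2=\wt b\wedge n_1\wedge n_2.$$
We consider two real structures on $C$.

For $w=\bar z$, both nodes are isolated real nodes. By (2), $\wt b$ is positive. The positive generators of the jumps are $-iq_1$ and $-iq_2$. So the positive generator of $\det\BB_C$ is $-e_0e_1\,b$.

For $w=1/\bar z$, the nodes are conjugate, and
$$\sigma b_z=-b_w,\qquad\sigma q_1=-q_2,\qquad\sigma n_1=n_2.$$
If both $+$ points lay on $\P^1_z$, the positive generator for $\wt C$ would be $b_z\otimes\sigma b_z=-\wt b$. Case (C) requires reversing one pair, so it is $\wt b$. The complex orientations of $Q_\O$ and $N$ at the first node are given by
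$$-i\,q_1\wedge\sigma q_1=i\,q_1\wedge q_2\qquad\text{and}\qquad-i\,n_1\wedge n_2.$$
So the positive generator of $\det\BB_C$ is $-b$.

\smallskip
\textsc{Step 3.} On a smooth curve $C'$ of genus one, $T\fC=-\Ind TC'$. A nonzero vector field identifies $TC'$ with $\O$, and so gives a generator $\varpi$ of $\det\BB_{C'}$. It does not depend on the vector field, because the index is zero. Thus $\varpi$ is an algebraic section, and it is real for every real structure.

On the versal family of Step 2, $\varpi$ equals $\tau_1^a\tau_2^{a'}$ times a nowhere vanishing section. The symmetry $(z,w)\mapsto(z^{-1},w^{-1})$ gives $a=a'$. Let $\gamma b$, with $\gamma\in\R^*$, be the value of that section at the origin.

Smooth the first real curve with $\tau_1,\tau_2<0$, and the second with $\tau_2=\bar\tau_1\neq0$. In both cases $\tau_1\tau_2>0$, and we obtain a curve of genus one without real points. Such curves form a connected family, so the sign of $\varpi$ is the same for both. By Step 2, $-e_0e_1\gamma$ and $-\gamma$ have the same sign. Hence $e_0e_1=1$.
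\end{proof}

\subsection{Orienting the moduli spaces}
Put $m=(n+1)/2$. Write the Real vector space $\C^{n+2}$ as $\C\oplus(\C^m\oplus\ov{\C^m})$, with $\R^{n+2}=\R\oplus\C^m$ as oriented spaces. Then \eqref{triv} gives
\begin{equation}\label{Aiso}
\ori(\Ind f^*\T\oplus\Ind_\C f^*\Theta^\vee)\cong\ori(\Ind\O\oplus\Ind_\C\O^m).
\end{equation}
Using the complex orientations of the second summands, we obtain $\ori(\Ind f^*\T)\cong\ori(\Ind\O)$, and hence $\ori(\TT)\cong\ori(\BB)$. Lemma~\ref{L.B} now orients $\TT$, and likewise $\wt\TT$. Both have even rank.

\begin{prop}\label{P.or}
These orientations have the following properties.
\begin{enumerate}
\item Exchanging the two points of a marked pair reverses the orientation.
\item If $C=C^+\sqcup C^-$ with $C^-=\sigma(C^+)$ and all $+$ points on $C^+$, the orientation differs from the complex one by
$$(-1)^{\deg f^*\Theta|_{C^-}+\frac{n-1}2\chi(\O_{C^+})}.$$
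\item The isomorphism $\TT\oplus Q\cong\wt\TT\oplus N$ given by normalization has sign $(-1)^{(n-1)/2}$ in case \textup{(C)} and sign $+1$ in case \textup{(E)}.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{L.B}, (1) holds, and only the contribution of \eqref{Aiso} to (2) and (3) has to be computed.

In (2), restriction to $C^+$ makes \eqref{triv} a complex linear trivialization. The resulting complex structures on $\Ind_\C f^*\Theta^\vee$ and $\Ind_\C\O^m$ are conjugate to the given ones on the summands coming from $C^-$. These summands have total complex rank $(m+1)\chi(\O_{C^+})-\deg f^*\Theta|_{C^-}$. Since $m+1\equiv(n-1)/2$ modulo $2$, this gives (2).

For (3), recall that \eqref{triv} is compatible with normalization. So the sign is that of the isomorphism it induces on the spaces of jumps. In case (C), with $x=f(y)$, this is a complex linear isomorphism
$$\T_x\oplus\Theta_x^\vee\oplus\ov{\Theta^\vee_{c(x)}}\cong\C\oplus\C^m\oplus\ov{\C^m}.$$
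The complex indices in \eqref{Aiso} orient the last summand on each side by the conjugate complex structure. This gives the sign $(-1)^{m+1}$, as in \cite[Lemma~7.5]{GI2}.

In case (E), the isomorphism on jumps is $i\T_x^\R\oplus\Theta_x^\vee\cong i\R\oplus\C^m$. Multiplication by $i$ preserves the orientations of the complex summands. It turns this map into the real part of \eqref{triv} at $y$, which preserves orientation.
\end{proof}

\begin{rem}\label{R.signs}
In \cite{GI1,GI2}, each copy of $\Ind_\C\O=\Ind\O\oplus\Ind\O$ is oriented as the sum of two equal summands. This differs from the complex orientation by $(-1)^{k(k-1)/2}$; see \cite[Lemma~3.1]{GZ4}. Together with the proof of Lemma~\ref{L.B}, this shows that our orientation is theirs multiplied by $(-1)^{(n-1)k(k-1)/4}$ and by a sign depending only on $n$ and the parity of $k$.
\end{rem}

\section{Proof of the VFC Splitting Theorem \ref{T.vfc}}\label{S.pf1}

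Apply $\rho^!$ to Proposition~\ref{P.cob}. By Lemma~\ref{L.pull}(1) and Proposition~\ref{P.glue},
\begin{equation}\label{twsplit}
\rho^![\fM_s]=\sum_{\la,\pi}\frac{\prod_{j<\pi(j)}\la_j}{|\Aut\la|}\,
\Phi_{\pi*}\big(\ev^*\kappa_\pi\cap\wt\rho^{\,!}[\wt\fM_\la]\big).
\end{equation}
The twists are matched by the following isomorphism of orientation sheaves:
\begin{equation}\label{match}
\begin{split}
\ori(\TT\oplus N_\Delta)&=\ori(\Ind f^*\T\oplus T\wt\fC\oplus N\oplus N_\Delta)\\
&\xrightarrow{\ \vartheta\ }\ori(\Ind f^*\T\oplus T\wt\fC\oplus T_p\oplus N_\Delta)=\ori(\wt\TT).
\end{split}
\end{equation}
It remains to find its sign. Each summand of $N_\Delta$ has even rank, so we may normalize one orbit of nodes at a time and multiply the signs.

Suppose that $j<\pi(j)$. The corresponding part of \eqref{TpQ} is complex linear, and $\vartheta$ preserves the complex orientations. The branches of $y_j$ are the $+$ point of the $j$-th pair and the $-$ point of the $\pi(j)$-th pair. To be in case (C) we must reverse the second pair. By Proposition~\ref{P.or}(1) and (3), the sign is
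$$-(-1)^{\frac{n-1}2}=(-1)^{\frac{n+1}2}.$$

Suppose that $j=\pi(j)$. Put $q=\sgn(\ep s)\xi$ and $\nu=\partial_{\tau_j}$. By \eqref{orD}, $Q_j=\R q\oplus N_{\Delta,j}$ as oriented spaces. By \eqref{theta} and \eqref{TpQ}, $\vartheta(\nu)=-q$. Write the positive generator of $\TT\oplus N_{\Delta,j}$ as $o\wedge\nu$. Then
$$o\wedge\nu\wedge q=o\wedge(-q)\wedge\nu$$
is positive for $\TT\oplus Q_j$. By Proposition~\ref{P.or}(3), $o\wedge(-q)$ is positive for $\wt\TT$. This is the image of $o\wedge\nu$ under \eqref{match}, so the sign is $+1$.

Inserting these signs in \eqref{twsplit} gives \eqref{split}.\qed

\section{Proof of the RGW Splitting Theorem \ref{T.rgw}}\label{S.pf2}

\subsection{Splitting the integrand}
The evaluation and descendant classes are defined on the whole family of moduli spaces. They pull back under $\Phi_\pi$ to the corresponding classes for $Y$. The normalization sequence of the domain gives
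$$\Phi_\pi^*\Ind\bar\partial_L=\Ind\bar\partial_L-\sum_{j=1}^\ell\ev_j^*L,$$
and therefore
$$\Phi_\pi^*\cc(-\Ind\bar\partial_L)=\cc(-\Ind\bar\partial_L)\prod_j\ev_j^*\cc(L).$$
Pairing \eqref{split} with $\alpha\cdot\cc(-\Ind\bar\partial_L)$ and dividing by $|\Aut\mu|$ proves Theorem~\ref{T.rgw}.\qed

\subsection{Curves}
Let $n=1$. We take $\alpha=1$, restrict to maps of degree $d$ with a prescribed partition over each marked point, and use the notation $RGW_{d,\chi}(\Si,L)_{\vec\mu}$ of \cite{GI2}, where $\chi=2k$. For a partition $\la$ of $d$, choose $g_\la\in S_d$ of cycle type $\la$ and set
$$\zeta(\la)=|\Aut\la|\prod_j\la_j,\qquad U(\la)=\sum_{g\in S_d,\ g^2=g_\la}\sgn(g).$$

\begin{cor}\label{C.curves}
Suppose that $\Si_s$ degenerates to a curve with $p$ conjugate pairs of nodes and $q$ isolated real nodes, with normalization $\wt\Si$. Let $\eta_1,\dots,\eta_q$ be the signs \eqref{orD} of the real nodes. Then
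$$RGW_{d,\chi}(\Si_s,L)_{\vec\mu}=\sum_{\vec\la,\vec\nu}\ \prod_{i=1}^p\zeta(\la^i)\prod_{j=1}^q\eta_j^d\,U(\nu^j)\ RGW_{d,\chi+4\ell(\vec\la)+2\ell(\vec\nu)}(\wt\Si,L)_{\vec\mu,\vec\la,\vec\la,\vec\nu}.$$
All $\la^i$ and $\nu^j$ range over the partitions of $d$. In each conjugate pair of nodes, both preimages of one node are taken as $+$ points.
\end{cor}

\begin{proof}
Let $x,c(x)$ be conjugate nodes, and let $x_1,x_2$ be the preimages of $x$. We may assume that $D^+$ contains $x_1$ and $c(x_2)$. The involution $\pi$ must match the contact points over $x_1$ with those over $c(x_2)$. So the two profiles equal the same partition $\la$, and there are $|\Aut\la|$ matchings, each of weight $(-1)^{\ell(\la)}\prod\la_j$. Taking $x_2$ as the $+$ point reverses $\ell(\la)$ marked pairs and cancels the sign. The total weight is $\zeta(\la)$.

At a real node with sign $\eta$ and profile $\nu$, the number of fixed points of an admissible $\pi$ has the parity of $d$. So the total weight is $\eta^d\sum_\pi\prod_{j<\pi(j)}(-\nu_j)$. A square root of $g_\nu$ either preserves a given cycle or exchanges it with another of the same length. A preserved cycle has odd length and a unique square root, which is even. Two cycles of length $a$ are exchanged by $a$ square roots, each a $2a$-cycle and hence odd. Thus the sum equals $U(\nu)$.
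\end{proof}

For $(p,q)=(1,0)$ this is the formula of \cite[Theorem~0.1]{GI2}. The same count turns \eqref{split} into the formula of \cite[Theorem~0.2]{GI2}, with coefficient $\zeta(\la)/|\Aut\la|^2$. We next check that the numbers being split are the same.

\begin{prop}\label{P.compare}
Let $n=1$ and let $L$ be a line bundle. If the moduli spaces are oriented as in \cite{GI2}, the numbers $RGW_{d,\chi}(\Si,L)_{\vec\mu}$ defined by \eqref{RGW} equal the local RGW invariants defined there.
\end{prop}

\begin{proof}
Both sets of numbers satisfy the splitting formula for a conjugate pair of nodes. The change of orientation in Remark~\ref{R.signs} does not affect it, since the parity of $k$ is the same on both sides. Both constructions are also compatible with disjoint unions of targets, by \cite{GI1} and Lemma~\ref{L.pull}(3),(5). Bubbling off conjugate pairs of spheres that carry all the degree of $L$, we reduce to two cases.

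If $\Si$ consists of two conjugate components, both numbers are the complex invariants of Bryan and Pandharipande \cite{BP}, multiplied by the same sign. This follows from \cite[\S3]{GI1} and Lemma~\ref{L.pull}(3),(6).

If $L$ is topologically trivial, the integrand is $\cc(\mathbb E^\vee)$, where $\mathbb E$ is the Hodge bundle. On the real moduli space $\mathbb E\cong\ov{\mathbb E}\cong\mathbb E^\vee$. Mumford's relation $\cc(\mathbb E)\cc(\mathbb E^\vee)=1$ then gives $\cc(\mathbb E^\vee)=1$ rationally. So only moduli spaces of virtual dimension zero contribute. They consist of finitely many unobstructed branched covers, and both numbers are their signed weighted count, by Lemma~\ref{L.pull}(4).
\end{proof}

\subsection{Targets with conjugate halves}
Suppose that $V=\emptyset$, $L=0$ and $Y=Y^+\sqcup Y^-$, with $c(Y^+)=Y^-$ and $D^+\subset Y^+$. We write $\langle\cdots\rangle^\R_{\beta,k}$ for the invariants \eqref{RGW} of $W_s$. An insertion $\tau_a(\gamma)$ stands for $\psi^a\ev^*\gamma$ at a $+$ point, where $\gamma\in H^*(W_I;\Q)$. Put
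$$\widehat\tau_a(\gamma)=\tau_a\big((\gamma-(-1)^ac^*\gamma)|_{Y^+}\big).$$
We write $\langle\cdots|\la;\kappa\rangle^{Y^+/D}_{\beta^+,k^+}$ for the complex relative invariants with possibly disconnected domains, $\chi(\O)=k^+$, ordered contact orders $\la$, and relative insertion $\kappa\in H^*(D^{\ell(\la)})$.

\begin{cor}\label{C.double}
The real descendant invariants of $W_s$ are given by
$$\Big\langle\prod_i\tau_{a_i}(\gamma_i)\Big\rangle^\R_{\beta,k}=\sum_{\beta^+,\la,\pi}(-1)^{\langle c_1(\Theta),\beta^-\rangle+\frac{n-1}2k^+}\,\frac{w(\la,\pi)}{|\Aut\la|}\,\Big\langle\prod_i\widehat\tau_{a_i}(\gamma_i)\,\Big|\,\la;\kappa_\pi\Big\rangle^{Y^+/D}_{\beta^+,k^+},$$
where $\beta^-=-c_*\beta^+$, $\beta^++\beta^-=\beta$ and $2k^+=k+\ell(\la)$. If the twisted orientation and the $\gamma_i$ extend over the segment from $-s$ to $s$, the invariants of $W_s$ and $W_{-s}$ differ by $(-1)^k$.
\end{cor}

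\begin{proof}
A real map to $Y$ is the same as a complex map to $Y^+$, together with a choice, for each additional marked pair, of which of its points lies over $Y^+$. By Lemma~\ref{L.pull}(3),(6), the real VFC on each such piece is the complex VFC, up to the sign in Proposition~\ref{P.or}(1),(2). If the $-$ point of a pair lies over $Y^+$, the orientation changes by $-1$, the class $\psi$ becomes $-\psi$, and $\gamma$ becomes $c^*\gamma$. Summing over the choices produces $\widehat\tau_a(\gamma)$, and Theorem~\ref{T.rgw} gives the formula.

Replacing $s$ by $-s$ reverses the orientation \eqref{orD}. This multiplies $\kappa_\pi$ by $-1$ once for each fixed point of $\pi$. The number of fixed points has the parity of $\ell(\la)$, and hence of $k$.
\end{proof}

\subsection{Projective spaces}\label{S.proj}
Write the points of $\P^{2m-1}$ as $[a:b]$ with $a,b\in\C^m$. Let $W\subset\P^{2m-1}\times\P^{2m-1}\times\A^1$ be the closure of the set of points $([a:b],[ta:b],t)$ with $t\ne0$. This is the degeneration to the normal cone of $\{b=0\}$. It is preserved by
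$$c\big([a:b],[a':b'],t\big)=\big([\bar b':\bar a'],[\bar b:\bar a],\bar t\,\big).$$
On a smooth real fiber, $c[a:b]=[\bar b:t\bar a]$. This is the standard real structure for $t>0$, and the one without real points for $t<0$. The central fiber consists of two blowups of $\P^{2m-1}$ along $\P^{m-1}$, exchanged by $c$. They meet along $D=\P^{m-1}\times\P^{m-1}$, and $D^\R\cong\C\P^{m-1}$.

Take $\Theta=\O(m,0)$. Then $\det\T\cong\O(m,m)\cong\Theta\otimes c^*\ov\Theta$. The isomorphism can be chosen Real, because invertible regular functions on $W$ are constant. The real locus of the family retracts onto $D^\R$, where $w_2(\T^\R)$ and $w_2(\Theta)$ both equal $m$ times the generator. So a twisted orientation exists, and Corollary~\ref{C.double} applies to both real structures in all genera. For comparisons of these two real structures by localization, see \cite{Teh,GZ3}.

\begin{rem}
The following computation tests the signs and is not used in the proofs. Count connected real rational curves of degree $d$ in $\P^3$ through $d$ conjugate pairs of points, with the $+$ points specialized into $Y^+$. The class of $D^\R$ is $\pm(h-h')$, where $h,h'$ are the restrictions of $\O(1,0),\O(0,1)$. Normalize the overall sign so that $d=1$ gives $1$. For $d=3$, only the bidegree $\beta^+=(2,1)$ contributes, and it gives $-1$. For $d=5$ there are three terms:
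$$\begin{array}{c|ccc}
\beta^+&(3,2)&(4,1)&(4,1)\\
\la&(1)&(3)&(1,1,1)\\ \hline
\text{contribution}&1-2&2-1&5
\end{array}$$
Their sum is $5$. The absolute values $1,1,5$ agree with the known counts \cite{GZ5}.
\end{rem}

\end{document}
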